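\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\calR}{\mathcal{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\np}{\mathrm{NP}}

\title{Clone Structures in One-Dimensional Elections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A clone set is a group of candidates that every voter ranks consecutively, and the clone structure of an election lists all such groups. Elkind, Faliszewski, and Slinko characterized the clone structures of unrestricted elections and asked for a characterization in the single-peaked case. We answer their question for every number of voters. We give a formula for the least number of single-peaked voters that produce a given clone structure, and we show that these voters can always be chosen to be $1$-Euclidean. For $m\ge 7$ candidates, the largest finite value of the formula is $\lfloor 2m/3\rfloor$. For single-crossing elections, three voters always suffice. We also consider collapsing clones while keeping as many candidates as possible. This takes linear time if the result has to be single-peaked, and is $\np$-hard to approximate within $m^{1-\varepsilon}$ if it has to be single-crossing.
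\end{abstract}

\section{Introduction}\label{sec:intro}

The alternatives on a ballot often come in families. A party may field several candidates, and a committee may consider several versions of one proposal. Voters then tend to rank the members of a family next to each other. Tideman~\cite{tideman} called such alternatives \emph{clones}, and Laffond et al.~\cite{laffond} studied the same notion under the name of components. Another common source of regularity is that the election turns on a single issue. The standard models of this are single-peaked~\cite{black}, single-crossing~\cite{mirrlees}, and $1$-Euclidean preferences. It is natural to ask how these two kinds of regularity constrain each other.

Elkind, Faliszewski, and Slinko~\cite{efs} began the study of this question. Their main theorem characterizes by five axioms the set families that arise as the clone sets of an election, and they represent these \emph{clone structures} by PQ-trees~\cite{booth}. For single-peaked elections they found a sufficient condition, showed that it is not necessary, gave a structure that cannot occur, and left the characterization open. For single-crossing elections they showed that every structure occurs, using a number of voters that may be exponential. Finally, they considered \emph{decloning}, that is, collapsing clone sets so that the election enters one of these domains and retains as many candidates as possible. They gave a polynomial-time algorithm for the single-peaked domain and proved $\np$-hardness for the single-crossing one.

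Later work has used clones to measure the distance to a domain~\cite{cornaz12,cornaz13,erdelyi}. In particular, Cornaz et al.~\cite{cornaz13} showed that minimizing the size of the \emph{largest} collapsed set is easy for both domains. Berker et al.~\cite{berker} used the PQ-trees to design voting rules, and Faliszewski et al.~\cite{imperfect} studied imperfect clones. In combinatorics, clone sets are known as common intervals of permutations~\cite{bergeron}, and the structures of unrestricted two-voter elections are the interval posets of Tenner~\cite{tenner}; see also~\cite{bouvel}. To the best of our knowledge, the results of~\cite{efs} listed above have remained the strongest ones for their respective problems.

Our goal is to give exact answers to these problems. Our main result, Theorem~\ref{thm:main}, extends the characterization of~\cite{efs} to single-peaked elections with any prescribed number of voters. One extra axiom decides whether a structure is single-peaked, and a recursion on its tree gives the least number of voters. The same number suffices for a $1$-Euclidean election. This is perhaps unexpected: the two domains agree for two voters but differ for three~\cite{grottke}, and the $1$-Euclidean domain has infinitely many minimal obstructions~\cite{pruhs}. With $m\ge7$ candidates, the worst case is exactly $\lfloor 2m/3\rfloor$ voters (Corollary~\ref{cor:extremal}). In contrast, a single-crossing election never needs more voters than an unrestricted one, and so never more than three (Theorem~\ref{thm:sc}). For decloning, we give an algorithm for the single-peaked domain that runs in time linear in the input (Theorem~\ref{thm:linear}). For the single-crossing domain we show that the trivial approximation ratio $m$ is essentially the best possible (Theorem~\ref{thm:hard}). Complete proofs are in the appendix.

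\section{Preliminaries}\label{sec:prelim}

A \emph{profile} $\calR=(\succ_1,\dots,\succ_n)$, $n\ge1$, is a list of linear orders (\emph{votes}) over a set $C$ of $m$ candidates. A voter's \emph{peak} is her top candidate. We write $\calR|X$ for the restriction of $\calR$ to $X\subseteq C$, and $[k]$ for $\{1,\dots,k\}$. Two sets \emph{overlap} if they intersect and neither contains the other.

A profile is \emph{single-peaked} if there is a linear order on $C$, the \emph{axis}, such that every initial segment of every vote is an interval of the axis. Equivalently, no voter ranks a candidate below two candidates that lie on opposite sides of it. A profile is \emph{single-crossing} if the voters can be ordered so that, for all distinct $a,b\in C$, those who prefer $a$ to $b$ form a prefix or a suffix. An \emph{arrangement} places the candidates at distinct points of the real line, and the voters at distinct points of the real line, so that no voter is equidistant from two candidates. Each voter then ranks the candidates by increasing distance. The resulting profiles are called \emph{$1$-Euclidean}. They are both single-peaked and single-crossing.

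\begin{definition}
A nonempty set $X\subseteq C$ is a \emph{clone set} of $\calR$ if it is an interval of every vote. The family $\calC(\calR)$ of all clone sets is the \emph{clone structure} of $\calR$. The profile is \emph{simple} if its only clone sets are $C$ and the singletons.
\end{definition}

A \emph{decloning} of $\calR$ is a partition $\Pi$ of $C$ into clone sets, and its \emph{size} is $|\Pi|$. The votes induce a profile $\calR/\Pi$ over the parts, which is isomorphic to the restriction of $\calR$ to one representative of each part. We call $\Pi$ single-peaked, single-crossing, and so on, if $\calR/\Pi$ has this property.

A \emph{PQ-tree} is a rooted tree with leaf set $C$. We identify each node $v$ with the set of leaves below it, and write $T_v$ for the subtree of $T$ at $v$. Each internal node is either a \emph{P-node}, with at least three children, or a \emph{Q-node}, with at least two children that are linearly ordered up to reversal. (In~\cite{efs}, nodes with two children count as P-nodes.) The first and last children of a Q-node are its \emph{end} children, and the others are \emph{inner}. A \emph{string} is a Q-node whose children are all leaves. The tree \emph{represents} the family consisting of its nodes and of all unions of consecutive children of Q-nodes. No member of this family overlaps a node. A profile \emph{implements} $T$ if $T$ represents its clone structure.

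\begin{theorem}[{\cite[Theorem 3.12 and Section 4]{efs}; cf.~\cite{chein}}]\label{thm:efs}
A family $\calF$ of subsets of $C$ is a clone structure if and only if it satisfies the following axioms.
\begin{description}
\item[A1.] $\calF$ contains $C$ and all singletons, but not $\emptyset$.
\item[A2.] $\calF$ contains the union and the intersection of any two intersecting members.
\item[A3.] $\calF$ contains both differences of any two overlapping members.
\item[A4.] No member has three minimal strict supersets in $\calF$.
\item[A5.] There is no cyclic sequence of $k\ge3$ members $A_i$ such that, for all $i$ modulo $k$, the set $A_i$ overlaps $A_{i+1}$, $A_{i-1}\cap A_i\cap A_{i+1}=\emptyset$, and $A_i\subseteq A_{i-1}\cup A_{i+1}$.
\end{description}
Every such family is represented by a unique PQ-tree.
\end{theorem}

\section{Decompositions of Profiles}\label{sec:tools}

We begin with three tools that serve both domains. If the children of a node $v$ are clone sets, we write $\calR_v$ for the profile induced on them. If $\calR$ implements $T$, then $\calR_v$ is simple for each P-node $v$. For each Q-node $v$, every voter ranks the children either in their given order or in reverse. We record these choices in a \emph{sign vector} $s(v)\in\{+,-\}^n$. The Q-node is \emph{unanimous} if $s(v)$ is constant, and \emph{mixed} otherwise.

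Substituting one profile into another may create unwanted clone sets~\cite{efs}. The next lemma gives a condition that prevents this. For two voters it is part of the substitution decomposition of permutations~\cite{albert}.

\begin{lemma}\label{lem:subst}
Let $T$ be a PQ-tree with an internal root $v$. Suppose that each child $u$ of $v$ is a clone set of $\calR$ and that $\calR|u$ implements $T_u$. Then $\calR$ implements $T$ in each of the following cases.
\begin{description}
\item[(P)] $v$ is a P-node and $\calR_v$ is simple.
\item[(Q)] $v$ is a Q-node, each voter ranks its children in their order or in reverse, and $s(u)\ne\pm s(v)$ for every child $u$ that is a Q-node.
\end{description}
\end{lemma}

A \emph{cut} is a nonempty set $P\subsetneq C$ that every voter ranks above $C\setminus P$. A profile without cuts is \emph{indecomposable}. The cuts of a profile are nested, so they divide $C$ into \emph{blocks} $B_1,\dots,B_k$ that all voters rank in this order. Each $\calR|B_i$ is indecomposable. If $\calR$ is indecomposable, then so is $\calR/\Pi$ for every decloning $\Pi$.

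\begin{lemma}\label{lem:blocks}
A profile $\calR$ has a cut if and only if the root of its PQ-tree is a unanimous Q-node. In that case the children of the root are the blocks, in order, and the subtree at $B_i$ is the tree of $\calR|B_i$.
\end{lemma}

Finally, voters on a line can be made to disagree about remote candidates, no matter how close to each other they stand. Set
\[
\tau(1)=1,\qquad \tau(3)=3,\qquad \tau(k)=2\ \text{ for all other }k.
\]
An indecomposable simple profile over $k$ candidates needs at least $\tau(k)$ voters. Indeed, a single vote over two or more candidates has a cut, and any two votes over three candidates share an adjacent pair.

\begin{lemma}\label{lem:far}
Fix at least $\tau(k)$ voters at distinct points of the line. There are reals $a_1,\dots,a_k$ and signs $\sigma_1,\dots,\sigma_k$, not all equal if $k\ge2$, with the following property. For all large $D$, candidates at the points $z_j=\sigma_jD+a_j$ give an arrangement whose profile is simple and indecomposable, and no $z_j$ is equidistant from two of the others.
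\end{lemma}

\section{Clones in Single-Peaked Elections}\label{sec:sp}

In a single-peaked profile, a clone set may consist of two separate pieces of the axis. We first show that this happens only below a cut, where the profile is very rigid. Both the characterization and the algorithm rest on this fact.

\medskip\noindent\textbf{Preliminary Observations.}\quad
Call a profile \emph{two-chain} if its candidates can be divided into two sets, possibly empty, each of which is ranked identically by all voters.

\begin{lemma}\label{lem:spblocks}
A profile $\calR$ with blocks $B_1,\dots,B_k$ is single-peaked if and only if $\calR|B_1$ is single-peaked and $\calR|B_i$ is two-chain for all $i\ge2$.
\end{lemma}

\begin{lemma}\label{lem:indec}
Let $\calR$ be an indecomposable profile over $C$.
\begin{enumerate}
\item[(a)] If $\calR$ is single-peaked, then its axis is unique up to reversal, and every clone set is an interval of the axis.
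\item[(b)] If $\calR$ is two-chain, then every clone set other than $C$ is ranked identically by all voters.
\end{enumerate}
\end{lemma}

Part (a) can be extracted from the work of Doignon and Falmagne~\cite{doignon} and from \cite[Proposition 5.2]{efs}. We include a direct proof.

\medskip\noindent\textbf{Characterization of Single-Peaked Clone Structures.}\quad
The two parts of Lemma~\ref{lem:indec} lead to two classes of trees.

\begin{definition}
A PQ-tree is \emph{thin} if every inner child of every Q-node is a leaf. It is \emph{shallow} if it is a single leaf, or if its root is a P-node or has exactly two children, and every child of the root is a leaf or a string.
\end{definition}

Thinness is the sufficient condition of \cite[Proposition 5.11]{efs}. The following axiom is both necessary and sufficient.

\begin{description}
\item[A6.] Either the tree of $\calF$ is thin, or its root is a Q-node whose subtrees, read in one of the two directions, are a thin tree followed by shallow trees.
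\end{description}

To count voters, we assign a number $f(v)$ to each node of a thin tree. It will be the least number of peaks that must lie in $v$. For a leaf, $f(v)=0$. For an internal node $v$ with $k$ children, let $f_1\ge\dots\ge f_k$ be the values of the children, and set
\[
f(v)=\begin{cases}
\sum_{u}\max\{1,f(u)\} & \text{if $v$ is a Q-node, where $u$ runs over its non-leaf children},\\
\max\{2,f_1\}+f_2+f_3 & \text{if $v$ is a P-node and $k=3$},\\
3 & \text{if $v$ is a P-node, $k=4$, and }(f_1,\dots,f_4)=(2,0,0,0),\\
\max\{2,\,f_1+\dots+f_k\} & \text{for all other P-nodes}.
\end{cases}
\]
Next we define the cost $g(T)$ of using a tree as the first block and the cost $h(T)$ of using it as a later block. Both are $1$ if $T$ is a leaf. Otherwise, let the root have $k$ children. Put $c=2$ if the root is a P-node with $k=3$, and $c=1$ otherwise. Then
\[
g(T)=\begin{cases}\max\{c,f_1\}+\max\{1,f_2\}+\sum_{j\ge3}f_j&\text{if $T$ is thin},\\ \infty&\text{otherwise},\end{cases}
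\qquad
h(T)=\begin{cases}\tau(k)&\text{if $T$ is shallow},\\ \infty&\text{otherwise},\end{cases}
\]
where $f_1\ge\dots\ge f_k$ refer to the children of the root. If the root is a Q-node with subtrees $T_1,\dots,T_k$ in order, set
\begin{equation}\label{eq:nu}
\nu(T)=\min\Bigl\{\,g(T),\ \max\{g(T_1),h(T_2),\dots,h(T_k)\},\ \max\{h(T_1),\dots,h(T_{k-1}),g(T_k)\}\Bigr\}.
\end{equation}
For all other trees, set $\nu(T)=g(T)$. Note that $\nu(T)$ is finite exactly when A6 holds, and that it can be computed from $T$ in linear time. We can now state our main result.

\begin{theorem}\label{thm:main}
For a family $\calF$ of subsets of $C$ and an integer $n\ge1$, the following are equivalent.
\begin{enumerate}
\item[(1)] $\calF$ is the clone structure of a single-peaked profile with $n$ voters.
\item[(2)] $\calF$ is the clone structure of a $1$-Euclidean profile with $n$ voters.
\item[(3)] $\calF$ satisfies A1--A5, and its PQ-tree $T$ has $\nu(T)\le n$.
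\end{enumerate}
In particular, $\calF$ is the clone structure of some single-peaked profile if and only if it satisfies A1--A6.
\end{theorem}

\begin{example}
Let the root be a Q-node with children $a,u,b$, where $a$ and $b$ are leaves and $u$ is a string. This tree is not thin. If $u=\{x,y\}$, then $T_u$ is shallow and $\nu(T)=2$. The votes $a\succ x\succ y\succ b$ and $a\succ y\succ x\succ b$ implement it. If $|u|\ge3$, then $T_u$ is not shallow and $\nu(T)=\infty$. This recovers \cite[Proposition 5.9]{efs}.
\end{example}

Three voters suffice for any clone structure if preferences are unrestricted \cite[Theorem 4.1]{efs}. Under single-peakedness, no constant bound is possible.

\begin{corollary}\label{cor:extremal}
Every single-peaked clone structure over $m\ge7$ candidates is the clone structure of a $1$-Euclidean profile with $\lfloor2m/3\rfloor$ voters. For every $m\ge7$, some such structure is not the clone structure of any single-peaked profile with fewer voters.
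\end{corollary}

\noindent\textbf{Decloning in Linear Time.}\quad
The algorithm of~\cite{efs} expands the tree greedily from the root and tests the whole profile for single-peakedness after each step. We keep the greedy expansion, but make each test local. By Lemma~\ref{lem:spblocks}, the blocks can be handled separately. For the later blocks, the optimum has a closed form. In the first block, each node other than the root has a voter whose peak lies outside it, and her vote dictates the order of its children on the axis.

\begin{theorem}\label{thm:linear}
Given a profile with $n$ voters and $m$ candidates, a single-peaked decloning of maximum size can be computed in time $O(nm)$.
\end{theorem}

\section{Clones in Single-Crossing Elections}\label{sec:sc}

For single-crossing elections, implementation is cheap and decloning is hard. Elkind et al.\ asked whether polynomially many single-crossing voters suffice to implement every clone structure \cite[Appendix E]{efs}. One can see that they do by deleting repeated votes, which leaves at most $\binom m2+1$ of them. In fact, the bounds that \cite[Theorem B.2]{efs} gives for unrestricted profiles already hold within the single-crossing domain.

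\begin{theorem}\label{thm:sc}
The least number of voters in a single-crossing profile that implements a PQ-tree $T$ is $1$ if $T$ is a leaf or a string, $3$ if $T$ has a P-node with exactly three children, and $2$ otherwise. No unrestricted profile implements $T$ with fewer voters.
\end{theorem}

Collapsing all candidates into one gives a single-crossing decloning whose size is within a factor of $m$ of the optimum. Our last theorem strengthens the $\np$-hardness result of \cite[Theorem 6.4]{efs} by showing that one can hardly do better.

\begin{theorem}\label{thm:hard}
Let $0<\varepsilon<1$. Unless $\mathrm{P}=\np$, no polynomial-time algorithm finds, for every profile with $m$ candidates, a single-crossing decloning whose size is within a factor of $m^{1-\varepsilon}$ of the maximum.
\end{theorem}

We reduce from \textsc{Independent Set}, as Cohen et al.~\cite{cohen} do for candidate deletion. Our gadgets are the \emph{slides} of~\cite{efs}. We amplify the gap by nesting them, in the spirit of graph products~\cite{berman}.

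\section{Conclusions and Future Work}\label{sec:concl}

We have determined, for every $n$, which clone structures occur in single-peaked, $1$-Euclidean, and single-crossing elections with $n$ voters. We have also shown that optimal decloning takes linear time for the single-peaked domain and is essentially inapproximable for the single-crossing one.

Although clone structures do not distinguish single-peaked elections from $1$-Euclidean ones, our algorithm does not find optimal $1$-Euclidean declonings, and we leave the complexity of that problem open. It would also be interesting to find analogues of Theorem~\ref{thm:main} for preferences that are single-peaked on a tree or on a circle.

\begin{thebibliography}{99}\small
\bibitem{albert} M.~Albert and M.~Atkinson. Simple permutations and pattern restricted permutations. \emph{Discrete Math.}, 300, 2005.
\bibitem{bergeron} A.~Bergeron, C.~Chauve, F.~de Montgolfier, and M.~Raffinot. Computing common intervals of $K$ permutations, with applications to modular decomposition of graphs. \emph{SIAM J. Discrete Math.}, 22(3), 2008.
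\bibitem{berker} R.~E. Berker, S.~Casacuberta, I.~Robinson, C.~Ong, V.~Conitzer, and E.~Elkind. From independence of clones to composition consistency: A hierarchy of barriers to strategic nomination. arXiv:2502.16973, 2025.
\bibitem{berman} P.~Berman and G.~Schnitger. On the complexity of approximating the independent set problem. \emph{Inform. and Comput.}, 96(1), 1992.
\bibitem{black} D.~Black. \emph{The Theory of Committees and Elections}. Cambridge University Press, 1958.
\bibitem{booth} K.~Booth and G.~Lueker. Testing for the consecutive ones property, interval graphs, and graph planarity using PQ-tree algorithms. \emph{J. Comput. System Sci.}, 13(3), 1976.
\bibitem{bouvel} M.~Bouvel, L.~Cioni, and B.~Izart. The interval posets of permutations seen from the decomposition tree perspective. arXiv:2110.10000, 2021.
\bibitem{chein} M.~Chein, M.~Habib, and M.~C. Maurer. Partitive hypergraphs. \emph{Discrete Math.}, 37, 1981.
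\bibitem{grottke} J.~Chen and S.~Grottke. Small one-dimensional Euclidean preference profiles. \emph{Soc. Choice Welf.}, 57, 2021.
\bibitem{pruhs} J.~Chen, K.~Pruhs, and G.~Woeginger. The one-dimensional Euclidean domain: Finitely many obstructions are not enough. \emph{Soc. Choice Welf.}, 48(2), 2017.
\bibitem{cohen} N.~Cohen, E.~Elkind, and F.~Lakhani. Single-crossing implementation. arXiv:1906.09671, 2019.
\bibitem{cornaz12} D.~Cornaz, L.~Galand, and O.~Spanjaard. Bounded single-peaked width and proportional representation. In \emph{ECAI}, 2012.
\bibitem{cornaz13} D.~Cornaz, L.~Galand, and O.~Spanjaard. Kemeny elections with bounded single-peaked or single-crossing width. In \emph{IJCAI}, 2013.
\bibitem{doignon} J.-P. Doignon and J.-C. Falmagne. A polynomial time algorithm for unidimensional unfolding representations. \emph{J. Algorithms}, 16(2), 1994.
\bibitem{efs} E.~Elkind, P.~Faliszewski, and A.~Slinko. Clone structures in voters' preferences. In \emph{ACM EC}, pages 496--513, 2012. Numbering follows arXiv:1110.3939.
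\bibitem{erdelyi} G.~Erd\'elyi, M.~Lackner, and A.~Pfandler. Computational aspects of nearly single-peaked electorates. \emph{J. Artif. Intell. Res.}, 58, 2017.
\bibitem{escoffier} B.~Escoffier, J.~Lang, and M.~\"Ozt\"urk. Single-peaked consistency and its complexity. In \emph{ECAI}, 2008.
\bibitem{imperfect} P.~Faliszewski, {\L}.~Janeczko, G.~Lisowski, K.~Pek\'arkov\'a, and I.~Schlotter. Identifying imperfect clones in elections. arXiv:2509.11261, 2025.
\bibitem{laffond} G.~Laffond, J.~Lain\'e, and J.-F. Laslier. Composition-consistent tournament solutions and social choice functions. \emph{Soc. Choice Welf.}, 13(1), 1996.
\bibitem{mirrlees} J.~Mirrlees. An exploration in the theory of optimum income taxation. \emph{Rev. Econ. Stud.}, 38(2), 1971.
\bibitem{tenner} B.~E. Tenner. Interval posets for permutations. arXiv:2007.06142, 2020.
\bibitem{tideman} T.~N. Tideman. Independence of clones as a criterion for voting rules. \emph{Soc. Choice Welf.}, 4(3), 1987.
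\bibitem{zuckerman} D.~Zuckerman. Linear degree extractors and the inapproximability of Max Clique and Chromatic Number. \emph{Theory Comput.}, 3, 2007.
\end{thebibliography}

\appendix

\section{Material Missing from Section~\ref{sec:tools}}

\begin{proof}[Proof of Lemma~\ref{lem:subst}]
Among the sets that lie within a child of $v$ or are unions of children, the clone sets are exactly those represented by $T$. Any other clone set $X$ overlaps some child $u$. We show that this is impossible.

Each vote ranks the three sets $u\setminus X$, $u\cap X$, $X\setminus u$ consecutively, in this order or in reverse. Let $t\in\{+,-\}^n$ record which. All three are clone sets.

Suppose that $v$ is a P-node. The children that meet a clone set form a clone set of $\calR_v$. At least two children meet $X$, so all of them do. Hence the children that meet $X\setminus u$ are all those except $u$. This contradicts the simplicity of $\calR_v$.

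Suppose that $v$ is a Q-node. The vector $t$ records how the voters compare $u$ with a sibling that meets $X$, so $t=\pm s(v)$. The sets $u\setminus X$ and $u\cap X$ partition $u$ and are both represented by $T_u$. If $u$ were a P-node, each would lie within one of its three or more children, and they could not cover $u$. So $u$ is a Q-node. One of the two sets meets its first child and the other meets its last child, because they are complementary segments of each vote on $u$. Thus $t=\pm s(u)$, contradicting (Q).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
If the root is a unanimous Q-node, then one of its end children is a cut. Conversely, let there be $k\ge2$ blocks. Every union of consecutive blocks is a clone set, and the clone sets inside $B_i$ are those of $\calR|B_i$. Now let $X$ be a clone set whose first and last intersected blocks are $B_i$ and $B_j$, with $i<j$. It contains all blocks in between. The set $X\cap B_i$ is a final segment of every vote on $B_i$, and $X\cap B_j$ is an initial segment of every vote on $B_j$. Since the blocks are indecomposable, $X$ contains both of them. So $X$ is a union of consecutive blocks.
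\end{proof}

The next observation concerns the permutations known as increasing oscillations.

\begin{lemma}\label{lem:path}
Let $k=2$ or $k\ge4$. If two votes over $z_1,\dots,z_k$ disagree exactly on the pairs $\{z_j,z_{j+1}\}$, then every profile that contains them is simple and indecomposable.
\end{lemma}
\begin{proof}
The pairs of disagreement form a path. No such pair crosses a cut, so there are no cuts. Let $X$ be a clone set with $2\le|X|<k$. Each candidate outside $X$ is adjacent on the path to all members of $X$ or to none. Some $z_j\notin X$ has a neighbor in $X$, so $X=\{z_{j-1},z_{j+1}\}$. As $k\ge4$, one of $z_{j-2},z_{j+2}$ exists. It is adjacent to exactly one member of $X$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:far}]
The case $k=1$ is trivial. If $k=2$ or $k\ge4$, choose coordinates so that two of the voters are at $-1$ and $1$, and put $z_j=(-1)^j(D+j)$. These two voters disagree on a pair exactly when its midpoint lies in $(-1,1)$. For indices of equal parity the midpoint is far away. For odd $j$ and even $l$ it is $(l-j)/2$. So they disagree exactly on the pairs $\{z_j,z_{j+1}\}$, and Lemma~\ref{lem:path} applies.

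If $k=3$, take voters at $p<q<r$, and put $z_1=-D+q+r$, $z_2=D$, and $z_3=-D+p+q$. Their votes are
\[
z_1\succ z_3\succ z_2,\qquad z_1\succ z_2\succ z_3,\qquad z_2\succ z_1\succ z_3 .
\]
These have no common adjacent pair and no cut.

In both cases the comparisons that we used are strict. A small generic perturbation of the offsets $a_j$ therefore preserves them and removes all ties.
\end{proof}

\section{Material Missing from Section~\ref{sec:sp}}

\begin{proof}[Proof of Lemma~\ref{lem:spblocks}]
If $\calR$ is single-peaked, then so is $\calR|B_1$, and $B_1$ is an interval of the axis that contains all peaks. All voters therefore rank the candidates to its left identically, and likewise those to its right.

Conversely, start with an axis for $\calR|B_1$. For $i=2,\dots,k$, attach one chain of $B_i$ on the left and the other on the right, each in order of decreasing preference going outwards. Every initial segment of a vote is an interval of the resulting axis.
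\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:indec}]
(a) Suppose that a clone set $X$ is not an interval of an axis. Let $P$ consist of the non-members that lie between its two extreme members. No voter ranks $p\in P$ below both of these, so all voters rank $P$ above $X$. Any $y\notin P\cup X$ is separated from $P$ by an extreme member $x$ of $X$. Since every voter prefers $P$ to $x$, she prefers $x$, and hence $X$, to $y$. Thus $P$ is a cut, a contradiction.

For uniqueness, compare two axes from the outside in. The last candidate of a vote is an endpoint of both, and we may assume that it is the left one. Suppose that the axes agree on a left segment and a right segment, not both empty, and that the set $M$ of remaining candidates has $|M|\ge2$. As $M$ is not a cut, some voter ranks some $y\notin M$ above her worst member $x$ of $M$. Then $x$ is an endpoint of $M$ on both axes. It cannot lie between $y$ and the rest of $M$, so on both axes it is the endpoint farther from $y$. Hence the agreement extends to $x$.

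(b) Suppose that a clone set $X\ne C$ meets both chains. Each $y\notin X$ shares a chain with a member of $X$, so all voters agree on whether $y$ is above $X$. Let $P$ be the set of candidates above $X$. Then $P$ is a cut if it is nonempty, and $X$ is a cut otherwise. This contradiction shows that $X$ lies within one chain.
\end{proof}

\subsection{Lower Bounds}

\begin{proposition}\label{prop:lower}
Let $\calR$ be an indecomposable profile with $n$ voters that implements $T$. If $\calR$ is single-peaked, then $n\ge g(T)$. If $\calR$ is two-chain, then $n\ge h(T)$.
\end{proposition}
\begin{proof}
We may assume that $T$ is not a leaf.

Let $\calR$ be two-chain. By Lemma~\ref{lem:indec}(b), every child of the root is a leaf or a string. If the root is a Q-node, then it is mixed by Lemma~\ref{lem:blocks}. Two voters then disagree on every pair of candidates from different children. Such candidates lie in different chains, so there are only two children. Thus $T$ is shallow. The profile on the $k$ children of the root is simple and indecomposable, so $n\ge\tau(k)$.

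Now let $\calR$ be single-peaked. By Lemma~\ref{lem:indec}(a), all clone sets are intervals of the axis. In particular, the children of each Q-node appear on the axis in their order or in reverse. Let $p(v)$ be the number of voters whose peak lies in $v$. For an internal node, this is the sum of the values of its children. A voter whose peak is outside $v$ ranks $v$ \emph{monotonically}, that is, from left to right or from right to left.

\smallskip\emph{Q-nodes.} We claim that $p(u)\ge1$ for each non-leaf child $u$ of a Q-node. Let $w$ be an adjacent sibling, say on the right, and let $x$ be the rightmost candidate of $u$. A voter whose peak is to the left of $u$ ranks $u$ from left to right, immediately followed by $w$. A voter whose peak is to the right of $u$ ranks $w$, immediately followed by $u$ from right to left. If $p(u)=0$, then $w\cup\{x\}$ is a clone set that overlaps the node $u$, which is impossible. This proves the claim. On the other hand, no voter ranks an inner child first among its siblings, so inner children contain no peaks. Hence $T$ is thin.

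\smallskip\emph{P-nodes.} Let $v$ be a P-node with $k$ children, so that $\calR_v$ is simple. We name children in their order on the axis, and say that a vote \emph{breaks} a set if it does not rank it consecutively. Monotone votes break no interval of the axis.
\begin{enumerate}
\item[(i)] We have $p(v)\ge2$. Otherwise at most one vote of $\calR_v$ is non-monotone, and some pair of adjacent children is unbroken: the top two in that vote, or any pair if there is no such vote.
\item[(ii)] If $k=3$, with children $a,b,c$, then $p(b)\ge2$. The only single-peaked vote that breaks $\{a,b\}$ is $bca$, and the only one that breaks $\{b,c\}$ is $bac$. Both are non-monotone, so both voters have their peaks in $v$, and hence in $b$.
\item[(iii)] If $k=4$, with children $a,b,c,d$, and all peaks in $v$ lie in one child, then $p(v)\ge3$. That child is not $a$ or $d$, as then all votes would be monotone. By symmetry, let it be $c$. The possible non-monotone votes are $cbda$, $cdba$, and $cbad$. They are the only ones that break $\{a,b\}$, $\{b,c\}$, and $\{b,c,d\}$, respectively, so all three occur.
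\end{enumerate}

We now get $p(v)\ge f(v)$ for all nodes by induction. Let $p_1\ge\dots\ge p_k$ be the values of $p$ on the children of $v$. The inductive hypothesis gives $p_j\ge f_j$ for all $j$. The four lines in the definition of $f$ then follow from the claim on Q-nodes, (ii), (iii), and (i), respectively.

Finally, consider the root. A child that contains all peaks would be a cut, so $p_2\ge1$. If the root is a P-node with three children, then $p_1\ge2$ by (ii). Therefore $n=\sum_jp_j\ge g(T)$.
\end{proof}

\subsection{The Euclidean Construction}

\begin{proposition}\label{prop:upper}
If $n\ge g(T)$, then some arrangement with $n$ voters has an indecomposable profile that implements $T$.
\end{proposition}
\begin{proof}
The tree $T$ is thin. Call an arrangement of the candidates of a node $v$ \emph{good} if its profile implements $T_v$ once we add an \emph{observer}, that is, a voter who ranks the candidates from left to right. A vote and its reverse have the same intervals. So the mirror image of a good arrangement is good, and the observer may be replaced by any nonempty collection of monotone votes.

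We first show by induction that $v$ has a good arrangement with $r$ voters for every $r\ge f(v)$. This is clear for leaves. Let $v$ have children $u_1,\dots,u_k$. We will choose integers $r_j\ge f(u_j)$ with sum $r$, and good arrangements $A_j$ of $u_j$ with $r_j$ voters. We then place scaled copies of the $A_j$ in disjoint intervals of the line, called \emph{clusters}. We do this so that every voter ranks her own cluster first and ranks each cluster consecutively. The observer and the voters of other clusters rank $u_j$ monotonically, so the restriction to $u_j$ implements $T_{u_j}$. It then remains to check condition (P) or (Q) of Lemma~\ref{lem:subst}.

In Cases 1 and 2 we choose points $z_1,\dots,z_k$ and perturb them slightly, so that none is equidistant from two others. We shrink $A_j$ into a small neighborhood of $z_j$. The clusters are then as required, and the voters of $A_j$ rank them by distance from $z_j$.

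\smallskip\emph{Case 1: $v$ is a Q-node.} Its inner children are leaves, and we give them no voters. Since $r\ge f(v)$, we can give each non-leaf end child $u_j$ at least $\max\{1,f(u_j)\}$ voters. Take $z_1<\dots<z_k$. Every voter ranks the children of $v$ monotonically. Suppose that $u_1$ is a Q-node, and pick a voter of $A_1$. After mirroring $A_1$ if necessary, she ranks the children of $u_1$ from right to left. She ranks the children of $v$ from left to right, whereas the observer uses the same direction for both nodes. So $s(u_1)\ne\pm s(v)$. We treat $u_k$ symmetrically, and (Q) follows.

\smallskip
For P-nodes we use two constructions, depending on the numbers $r_j$.

\smallskip\emph{Case 2: $v$ is a P-node, $k\ge4$, and two children receive voters.} Say that $r_1,r_2\ge1$. Take $z_1=-1$ and $z_j=(-1)^j(3j/2-2)$ for $j\ge2$, so the points are $-1,\,1,\,-2.5,\,4,\,-5.5,\dots$. The midpoint of $z_j$ and $z_{j+1}$ has absolute value at most $3/4$. The midpoint of any other pair has absolute value at least $3/2$. Thus a voter of $A_1$ and a voter of $A_2$ disagree exactly on the pairs $\{u_j,u_{j+1}\}$, and $\calR_v$ is simple by Lemma~\ref{lem:path}.

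\smallskip\emph{Case 3: $v$ is a P-node and some child receives at least $\tau(k-1)$ voters.} Say that this child is $u_1$. Keep $A_1$ fixed, and apply Lemma~\ref{lem:far} to its voters to get $k-1$ remote points. Shrink $A_2,\dots,A_k$ into small neighborhoods of these points. A voter in one of these small clusters sees the small clusters on her side at distance $O(1)$, the cluster $A_1$ at distance $D+O(1)$, and the others at distance $2D+O(1)$. For large $D$, the clusters are therefore as required.

Let $Y$ be a clone set of $\calR_v$ with $2\le|Y|<k$. The voters of $A_1$ have a simple profile over $u_2,\dots,u_k$. Hence either $Y=\{u_2,\dots,u_k\}$, or $Y=\{u_1,u_j\}$ for some $j$. The first set is broken by the observer, because there are clusters on both sides of $A_1$. In the second case, all voters of $A_1$ rank $u_j$ second, so their profile over $u_2,\dots,u_k$ has a cut. This contradicts Lemma~\ref{lem:far}. Thus $\calR_v$ is simple.

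\smallskip
We check that one of these two cases is always available for a P-node. Order the children so that $f(u_j)=f_j$. If $k=3$, we can take $r_1\ge\max\{2,f_1\}$ and use Case 3. Let $k\ge4$, so that $r\ge2$. If $f_2\ge1$, then Case 2 applies. If $f_2=0$ and $r>f_1$, take $r_1=r-1$ and $r_2=1$, and use Case 2 again. Otherwise $f_2=0$ and $r=f_1$. If $k=4$, the third line in the definition of $f$ excludes $r=2$. So $r\ge\tau(k-1)$, and Case 3 applies with $r_1=r$. This completes the induction.

\smallskip
It remains to do without the observer at the root, which we may assume to be internal. Since $n\ge g(T)$, we can distribute the $n$ voters with $r_j\ge f(u_j)$ so that at least two children receive voters. Every cluster is then ranked monotonically by some voter from another cluster.

If the root is a Q-node, we give voters to both end children and use Case 1. A voter at each end serves as the observer for the other end, and the root is mixed. If the root is a P-node with $k\ge4$, we use Case 2, where simplicity did not rely on the observer. If it is a P-node with $k=3$, we take $r_1\ge2$ and $r_2\ge1$ and use Case 3. The cluster $A_2$ is outermost, so its voters rank the three children monotonically and serve as observers. In all cases the profile is indecomposable by Lemma~\ref{lem:blocks}.
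\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (2) implies (1).

Assume (1). Axioms A1--A5 hold by Theorem~\ref{thm:efs}. If the profile is indecomposable, then $n\ge g(T)$ by Proposition~\ref{prop:lower}. Otherwise, by Lemma~\ref{lem:blocks}, the root is a Q-node whose subtrees $T_1,\dots,T_k$ are the trees of the blocks. Lemma~\ref{lem:spblocks} and Proposition~\ref{prop:lower} give $n\ge g(T_1)$ and $n\ge h(T_i)$ for $i\ge2$. Either way, (3) holds.

Assume (3). If $n\ge g(T)$, then (2) follows from Proposition~\ref{prop:upper}. Otherwise the root is a Q-node. By symmetry, we may assume that $n\ge g(T_1)$ and $n\ge h(T_i)$ for $i\ge2$. Start with the arrangement of $T_1$ with $n$ voters given by Proposition~\ref{prop:upper}, and add $T_2,\dots,T_k$ in turn.

If $T_i$ is a leaf, place it so far away that every voter ranks it below all earlier candidates. Otherwise its root has $k_i$ children, and $n\ge\tau(k_i)$. Lemma~\ref{lem:far} provides $k_i$ points, which we again take beyond all earlier candidates for every voter. Place one child in a small neighborhood of each point, keeping the leaves of each string in order. All voters lie on the same side of such a neighborhood, so the strings are unanimous. The profile on the $k_i$ children is simple, and it is mixed if $k_i=2$. By Lemma~\ref{lem:subst}, the new candidates implement $T_i$, and by Lemma~\ref{lem:blocks} their profile is indecomposable.

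The leaf sets of $T_1,\dots,T_k$ are thus the blocks of the final profile. By Lemma~\ref{lem:blocks}, it implements $T$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:extremal}]
We first show by induction that $f(v)\le\frac23|v|$ in every thin tree. A node $u$ with $f(u)\ge1$ has $|u|\ge3$. So, if $u$ satisfies the bound, then
\begin{equation}\label{eq:slack}
\max\{1,f(u)\}\le\tfrac23|u|\ \text{ if $u$ is not a leaf},\qquad
\max\{2,f(u)\}\le\tfrac23|u|\ \text{ if }f(u)\ge1 .
\end{equation}
The inductive step follows from \eqref{eq:slack}, because every P-node has $|v|\ge3$, and $|v|\ge6$ in the third line of the definition of $f$.

Next we bound $g(T)$ for a thin tree with $m$ leaves. Let the root be a P-node. If $f_1=0$, then $g(T)\le3$. If $f_2\ge1$, then $g(T)\le2m/3$ by \eqref{eq:slack}. In the remaining case, $g(T)\le\frac23(m-2)+1<2m/3$. Now let the root be a Q-node. If neither end child is a leaf, then $g(T)\le2m/3$. Otherwise $g(T)\le\max\{2,\frac23(m-1)+1\}$; call this case \emph{exceptional}. In all cases, $g(T)\le\max\{3,(2m+1)/3\}$.

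Apply the last bound to $T_1$ and $T_k$, which have at most $m-1$ leaves, and recall that finite values of $h$ are at most $3$. It follows that the second and third terms of \eqref{eq:nu} are at most $\max\{3,2m/3\}$ whenever they are finite. In the exceptional case one of them is finite, since at most one child of the root is not a leaf. So every finite value of $\nu(T)$ is at most $\max\{3,2m/3\}$. For $m\ge7$ this gives $\nu(T)\le\lfloor2m/3\rfloor$.

For tightness, let $F$ be a P-node with three leaves as children, so that $f(F)=2$. We use thin trees whose root is a P-node, for which $\nu=g$. If $m=3k$, the children of the root are $k$ copies of $F$. If $m=3k+1$, we add one leaf to them. In both cases $\nu=2k$. If $m=3k+2$, the root has two leaf children and one child $u$. The children of $u$ are $k$ copies of $F$, and $u$ is a Q-node if $k=2$ and a P-node otherwise. Then $f(u)=2k$ and $\nu=2k+1$.
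\end{proof}

\subsection{The Decloning Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
We use two known algorithms, each of which runs in time $O(nm)$. One computes the PQ-tree of a profile~\cite{bergeron}. The other tests single-peakedness and returns an axis~\cite{escoffier}. The latter also tests the two-chain property, which by the proof of Lemma~\ref{lem:spblocks} is equivalent to being single-peaked after a new candidate is added at the top of every vote.

All profiles $\calR_v$ can be computed in total time $O(nm)$. To do so, scan each vote from the top. From each leaf, climb until a node already visited for this vote is met, and append each newly visited node to the list of its parent.

\smallskip\emph{Step 1: reduction to blocks.} By Lemma~\ref{lem:blocks}, each part of a decloning lies within a block or is a union of blocks. Take a single-peaked decloning, and split each part of the second kind into its blocks. Each block now induces either a single candidate or the same profile as before, so the result is single-peaked by Lemma~\ref{lem:spblocks}. By the same lemma, it suffices to find a largest single-peaked decloning of the first block and a largest two-chain decloning of each later block. From now on, let $\calR$ be indecomposable, with an internal root $v$ whose children are $u_1,\dots,u_k$.

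\smallskip\emph{Step 2: two-chain declonings.} Let $b(u)$ be the number of blocks of $\calR|u$, which can be read off the tree by Lemma~\ref{lem:blocks}. Let $\Pi$ be a two-chain decloning with $|\Pi|\ge2$. If a child $u$ is a union of parts, then all voters rank these parts identically, by Lemma~\ref{lem:indec}(b) applied to $\calR/\Pi$. So there are at most $b(u)$ of them.

If $v$ is a P-node, then every child is a union of parts. So $\calR_v$ is two-chain and $|\Pi|\le\sum_jb(u_j)$. Conversely, if $\calR_v$ is two-chain, then dividing each child into its blocks attains this bound. If $\calR_v$ is not two-chain, the optimum is $1$.

If $v$ is a Q-node, then it is mixed. Its children fall into at least two groups of consecutive children. Each group is either a single child that is a union of parts, or several children that form one part. Two voters rank the groups in opposite orders, so there are exactly two groups. The optimum is therefore $b(u_1)+b(u_2)$ if $k=2$, and $1+\max\{b(u_1),b(u_k)\}$ if $k\ge3$. It is attained by making each group one chain.

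\smallskip\emph{Step 3: single-peaked declonings.} If $\calR_v$ is not single-peaked, return $\{C\}$. Otherwise take an axis for $\calR_v$. We maintain a partition of $C$ into nodes, together with an axis for it. For each node $u$ of the partition, we label each voter \emph{left}, \emph{inside}, or \emph{right}, according to the position of her peak relative to $u$.

We process each internal node $u$ of the partition once. Since $u$ is not a cut, some voter is not inside. Order the children of $u$ as she does if she is left, and in reverse if she is right. Test whether all left voters follow this order, all right voters follow its reverse, and all inside voters are single-peaked with respect to it. If so, replace $u$ on the axis by its children in this order, and compute their labels. This preserves single-peakedness. If not, $u$ remains a part. The work at $u$ is $O(n)$ per child, so the total time is $O(nm)$.

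To prove optimality, let $\Pi$ be a single-peaked decloning with $|\Pi|\ge2$, and fix an axis for it. By Lemma~\ref{lem:indec}(a), every clone set that is a union of parts is an interval of this axis.

We may assume that all parts are nodes. Indeed, suppose that a part $X$ is a union of at least two, but not all, children of a Q-node. Take a child adjacent to $X$, and let $Y$ be the smallest union of parts that contains it. Then $Y$ is this child or a run of consecutive children, and $X$, $Y$, and $X\cup Y$ are intervals of the axis. Say that $Y$ is to the right of $X$, and orient the Q-node accordingly. Voters with peaks to the left of $X$ prefer $X$ to $Y$, so they rank the children within $X$ in order. Voters with peaks to the right of $X$ rank them in reverse. Voters with peak $X$ do one or the other. Hence $X$ can be replaced on the axis by these children, which increases the size.

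Call a node \emph{open} if it strictly contains a part of $\Pi$. The children of an open node are intervals of the axis of $\Pi$. The root is open, so $\calR_v$ is single-peaked. It is also indecomposable, so by Lemma~\ref{lem:indec}(a) we may assume that the algorithm and $\Pi$ order $u_1,\dots,u_k$ in the same way. Suppose that the algorithm reaches an open node $u$ with labels that agree with the axis of $\Pi$. Then it tests precisely the order that this axis induces on the children of $u$. The test succeeds, and the labels of the children again agree with that axis. By induction, the algorithm splits every open node, so its output refines $\Pi$.
\end{proof}

\section{Material Missing from Section~\ref{sec:sc}}

\begin{proof}[Proof of Theorem~\ref{thm:sc}]
The trees implemented by one voter are exactly the leaves and the strings. A simple profile over three candidates needs three voters. This gives the lower bounds, even for unrestricted profiles.

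Now let $n\in\{2,3\}$ be the claimed number. We choose a profile $\calR_v$ for each internal node $v$. A Q-node gets the sign vector $(+,\dots,+)$ if its depth is even, and $(+,\dots,+,-)$ if its depth is odd. For a P-node with $k$ children we have $n\ge\tau(k)$. We give it the simple profile of Lemma~\ref{lem:far}, with the voters numbered from left to right. Let each voter compare two candidates as she compares the children containing them at their lowest common ancestor. By Lemma~\ref{lem:subst} and induction, the resulting profile implements $T$. Each $\calR_v$ is single-crossing in the order $1,\dots,n$, and hence so is the whole profile.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Zuckerman~\cite{zuckerman} proved that, for every $\delta>0$, it is $\np$-hard to approximate the maximum size of an independent set in an $N$-vertex graph within a factor of $N^{1-\delta}$. Let $G$ be a graph on $[N]$, $N\ge3$, and let $\alpha$ be its independence number. Fix an integer $d>4/\varepsilon$.

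\smallskip\emph{Voters.} Order the two-element subsets of $[N]$ arbitrarily. There are two special voters, $0$ and $\infty$. For each pair $e=\{u,v\}$ there is a group $W_e$ of two voters, $(e,u)$ and $(e,v)$. For $v\in e$, define
\[
S_{v,e}=\{0\}\cup\bigcup_{e'<e}W_{e'}\cup
\begin{cases}\{(e,v)\}&\text{if $e$ is an edge of $G$},\\ W_e&\text{otherwise}.\end{cases}
\]
For a fixed $v$ these sets form a strictly increasing chain, which we denote by $S_v^1\subset\dots\subset S_v^{N-1}$. Any two of the sets are nested, except for $S_{u,e}$ and $S_{v,e}$ when $e=\{u,v\}$ is an edge. In that case, the voters $0$, $(e,u)$, $(e,v)$, $\infty$ show all four patterns of membership. So no order of the voters makes each of these two sets a prefix or a suffix.

\smallskip\emph{Gadgets.} For each vertex $v$ we define a profile $\calS_v$ over $[N]$. All voters rank $1\succ2\succ\dots\succ N-1$, and a voter ranks $N$ above $j$ exactly when she belongs to $S_v^j$. Candidate $N$ then occurs in all $N$ positions. It follows that $\calS_v$ is simple. Indeed, a clone set with two members other than $N$ contains $N$, which some voter ranks between them. A clone set that contains $N$ and some $j<N$ contains $1,\dots,j$ because of voter $0$, and contains $j,\dots,N-1$ because of voter $\infty$.

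\smallskip\emph{The profile.} The candidates are the $m=N^d$ words of length $d$ over $[N]$. Suppose that words $x$ and $y$ first differ at position $t$. If $t=1$, all voters compare them by the natural order of $x_1$ and $y_1$. If $t>1$, each voter compares them as she compares $x_t$ and $y_t$ in $\calS_{x_{t-1}}$. This profile $\calR$ has polynomial size. By Lemma~\ref{lem:subst}, its PQ-tree is the tree of prefixes. The root is a Q-node, and all other internal nodes are P-nodes.

\smallskip\emph{From independent sets to declonings.} Let $J$ be a maximum independent set. Starting from $\{C\}$, split the root, and then every prefix of length less than $d$ whose letters all lie in $J$. This gives at least $\alpha^{d-1}N\ge\alpha^d$ parts. For any two parts, the voters who compare them as voter $0$ does form either the whole electorate or a set $S_{v,e}$ with $v\in J$. These sets are nested, so the decloning is single-crossing.

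\smallskip\emph{From declonings to independent sets.} Let $\Pi$ be a single-crossing decloning. Call a nonempty prefix \emph{open} if it is not contained in a part of $\Pi$. Let $I$ be the set of last letters of open prefixes. An open prefix is a P-node, so each part that meets it lies within one of its children. Hence $\calR/\Pi$ contains a copy of $\calS_v$ for each $v\in I$, and therefore $I$ is independent.

Every nonempty prefix of an open prefix is open, so open prefixes use only letters from $I$. Each part contains a child of the root or a child of an open prefix. If $I$ is empty, we replace it by a single vertex. Then
\[
|\Pi|\le N\bigl(1+|I|+\dots+|I|^{d-1}\bigr)\le dN|I|^{d-1}.
\]

Suppose now that $\Pi$ is within a factor of $m^{1-\varepsilon}$ of the optimum. Then $dN|I|^{d-1}\ge\alpha^d/N^{d(1-\varepsilon)}$, and so
\[
\alpha/|I|\le\bigl(d\,N^{1+d(1-\varepsilon)}\bigr)^{1/(d-1)} .
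\]
Since $d>4/\varepsilon$, we have $\frac{1+d(1-\varepsilon)}{d-1}<1-\frac{\varepsilon}{2}$. For all large $N$, the right-hand side is thus at most $N^{1-\varepsilon/2}$. The set $I$ can be computed from $\Pi$ in polynomial time, so Zuckerman's theorem gives $\mathrm{P}=\np$.
\end{proof}

\end{document}
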